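# Open image theorems for products of abelian varieties: a linear bound without GRH, and the adelic index

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $K$ be a number field of degree $d$ and absolute discriminant $d_K$. Let $A_1,\dots,A_n$ be principally polarized abelian varieties over $K$, of dimensions $g_1,\dots,g_n$, pairwise non-isogenous over $\overline K$. Assume that the adelic Galois image of each $A_i$ is open in $\mathrm{GSp}_{2g_i}(\widehat{\mathbb Z})$. In particular $\mathrm{End}_{\overline K}A_i=\mathbb Z$.

Put $A=\prod A_i$ and $S=\prod \mathrm{Sp}_{2g_i}$. Let $\Delta\subset\prod\mathrm{GSp}_{2g_i}$ be the group of tuples with equal multipliers. The adelic representation $\rho_A$ takes values in $\Delta(\widehat{\mathbb Z})$. We study:

- $c(A)$, the least positive integer such that $\rho_{A,\ell}$ has image $\Delta(\mathbb Z_\ell)$ for all primes $\ell>c(A)$;
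- the adelic index $I(A)=[\Delta(\widehat{\mathbb Z}):\rho_A(\mathrm{Gal}_K)]$.

Write $h$ for the stable Faltings height in Faltings's normalization, and $N_B$ for the norm of the conductor of $B$. Set
$$H=\max\{1,\log d,h(A_1),\dots,h(A_n)\},\qquad m_{ij}=\operatorname{rad}(2d_KN_{A_i}N_{A_j}).$$
GRH means the Riemann hypothesis for Dedekind zeta functions.

### Previous results

Hindry and Ratazzi [HR] proved the qualitative open image theorem for $A$. For $g_1=\dots=g_n=g$, Mayle and Wang [MW, Theorem 1.1] proved under GRH that $c(A)\le\max_{i\neq j}\{\beta_{ij},c(A_i)\}$. With their default constants, the explicit number $\beta_{ij}$ exceeds
$$32g\,(\ell_g^{8g^2}-1)^2\,(\log d_K+d\log m_{ij}+17g^2d),$$
where $\ell_g\ge 3$ is the least prime not dividing $2g$. For elliptic curves over $\mathbb Q$ they obtain
$$c(A)\le \max_{i\ne j}\{1377075200\log\operatorname{rad}(6N_{A_i}N_{A_j})+26020715799\}.$$
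They show that $I(A)$ is finite but do not bound it.

For products of elliptic curves, Masser–Wüstholz [MaW] and Lombardo [Lo2] gave unconditional bounds that are polynomial in the heights, with large exponents. Bounds for the adelic index are known for elliptic curves and their products [Lo1, Lo2, Fu].

For a single factor of higher dimension, Zywina [Zy] and Bisatt–Lombardo [BL] proved surjectivity at all $\ell$ that are unramified in $K$ and exceed a polynomial in $d$, $H$ and $N\mathfrak q$. Here $\mathfrak q$ is an auxiliary prime with generic Frobenius, which neither paper bounds unconditionally. Under GRH, Zywina replaces $N\mathfrak q$ by $\log\operatorname{rad}(d_KN_A)$. For surfaces, see also [Lo3]. These results concern large primes only. To my knowledge, no general bound for $I(A)$ was known once a factor has dimension at least $2$.

### New results

For $i\ne j$, let $\Sigma_{ij}$ be the set of primes $\ell\ge5$ at which the mod $\ell$ representations of $A_i$ and $A_j$ are surjective but that of $A_i\times A_j$ is not. This set is empty if $g_i\neq g_j$. In Theorems A and B, $n\ge2$ and $g=\max g_i$.

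The first theorem removes GRH. It bounds all of $\Sigma_{ij}$ at once, linearly in the height, in every dimension.

**Theorem A.** *Unconditionally,*
$$\prod_{\ell\in\Sigma_{ij}}\frac{\ell}{4}\le 11000\,(2g)^{16g^2+26}\,dH .$$
*Consequently $c(A)\le\max\{44000\,(2g)^{16g^2+26}\,dH,\ c(A_1),\dots,c(A_n)\}$.*

The second theorem keeps the hypotheses and invariants of Mayle–Wang. It divides $\beta_{ij}$ by more than $6(\ell_g^2/2)^{8g^2}$, which always exceeds $10^6$.

**Theorem B.** *Under GRH,*
$$c(A)\le\max_{i\ne j}\bigl\{5g\,2^{8g^2}(\log d_K+d\log m_{ij}+7g^2d),\ c(A_i)\bigr\}.$$

**Corollary.** *Let the $A_i$ be non-CM elliptic curves over $\mathbb Q$, pairwise non-isogenous over $\overline{\mathbb Q}$. Unconditionally, $c(A)\le 2\cdot10^{17}\max_i\{1,h(A_i)\}$. Under GRH,*
$$c(A)\le\max_{i\ne j}\{1280\log\operatorname{rad}(2N_{A_i}N_{A_j})+8960\}.$$

The third theorem bounds the whole adelic index, in all dimensions. It includes the case $n=1$.

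**Theorem C.** *There are constants $C,\gamma$, depending only on $\dim A$, such that:*

1. *Unconditionally, $I(A)\le C\,\bigl(dH\,I(A_1)\cdots I(A_n)\bigr)^\gamma$.*
2. *Under GRH, $I(A)\le C\,(dH)^\gamma$.*
3. *Unconditionally, $I(A)\le H^\gamma(2d_K\operatorname{rad}N_A)^{Cd^2}$ and $I(A)\le\exp(Cd^4H)$.*

The group $S(\mathbb Z_\ell)$ is generated by pro-$\ell$ subgroups, so its proper open subgroups have index at least $\ell$. Hence $\rho_{A,\ell}$ is surjective for every $\ell>I(A)$ unramified in $K$. For primes unramified in $K$, parts (2) and (3) therefore eliminate the terms $c(A_i)$. Part (2) also removes the conductor and discriminant from Zywina's conditional bound for these varieties. Part (3) needs neither GRH nor an auxiliary prime.

**Limits.** Theorem A uses heights rather than conductors, so it does not imply Theorem B. The constants in Theorem C are not computed, and I do not prove part (2) without GRH.

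**Credit for methods.** Section 3 follows the method of Gaudron–Rémond [GR2], who apply the period theorem to one auxiliary variety built from the whole period lattice. I claim no novelty for that method, and I prove directly the case needed here. Section 4 is a variant of the Faltings–Serre method. Section 5 combines both with the approximation principle of Finis–Lapid [FL]. Detecting subgroups of small rank through relations among Frobenius eigenvalues is an idea of Serre, also used in [Zy, BL].

## 2. The exceptional primes

The following lemma is standard; compare [HR] and [MW, §3].

**Lemma 2.1.** *Let $\ell\geq5$.*

*(a) If every $\rho_{A_i,\ell}$ is surjective and $\ell$ lies in no $\Sigma_{ij}$, then $\rho_{A,\ell}$ is surjective.*

*(b) If $\ell\in\Sigma_{ij}$, then $g_i=g_j$. Moreover, there are a character $\chi_\ell:\mathrm{Gal}_K\to\{\pm1\}$ and a linear isomorphism $\phi_\ell:A_i[\ell]\to A_j[\ell]$ such that*
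$$\bar\rho_{A_j,\ell}=\chi_\ell\cdot\phi_\ell\,\bar\rho_{A_i,\ell}\,\phi_\ell^{-1}.$$

*Proof.* Part (a) is [MW, Proposition 2.4 and Lemma 5.1].

For (b), Goursat's lemma shows that the image comes from an isomorphism
$$\mathrm{GSp}_{2g_i}(\mathbb F_\ell)/N_i\cong\mathrm{GSp}_{2g_j}(\mathbb F_\ell)/N_j,$$
where $N_i$ and $N_j$ are normal subgroups of the symplectic groups. Both are proper, since the image is not all of $\Delta(\mathbb F_\ell)$. Hence both lie in $\{\pm1\}$.

Dividing by centres gives an isomorphism $\mathrm{PGSp}_{2g_i}(\mathbb F_\ell)\cong\mathrm{PGSp}_{2g_j}(\mathbb F_\ell)$, so $g_i=g_j$. Every automorphism of this group is inner. This gives the formula with a scalar character $\chi_\ell$, and comparing multipliers gives $\chi_\ell^2=1$. ∎

## 3. Proof of Theorem A

We use [GR1, Théorèmes 1.1 and 1.3]. Let $(B,L)$ be a polarized abelian variety of dimension $\nu$ over a number field $k\subset\mathbb C$ of degree $D$. Let $\omega\neq0$ be a period, with norm given by the Riemann form of $L$. Then
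$$\|\omega\|^{-2}\le 14D\max\{1,h(B),\log\deg_LB\}.\tag{3.1}$$
If $\omega$ is tangent to no proper abelian subvariety of $B_{\mathbb C}$, then
$$(\deg_LB)^{1/\nu}\le195\,\nu^{2\nu+9}D\,\|\omega\|^2\max\{1,h(B),\log(D\|\omega\|^2)\}.\tag{3.2}$$

Let $T(\cdot)$ denote the adelic Tate module. Put
$$E=\prod_i\mathrm{End}_{\widehat{\mathbb Z}}T(A_i),\qquad \nu=2\sum_i g_i^2,\qquad\kappa(\nu)=11000\,\nu^{2\nu+13}.$$

**Proposition 3.1.** *Let $k\supset K$ have degree $D$ over $\mathbb Q$, and put $H_k=\max\{H,\log D\}$. If an open subring $R\subset E$ contains $\rho_A(\mathrm{Gal}_k)$, then*
$$[E:R]^{1/\nu}\le\kappa(\nu)\,DH_k.$$

*Proof.* **The period.** Embed $\overline k$ in $\mathbb C$. The period lattice of $A_i$ has covolume $1$ for the principal polarization. By Minkowski's second theorem, it contains linearly independent vectors $\omega_{i,1},\dots,\omega_{i,2g_i}$ with
$$\prod_j\|\omega_{ij}\|^2\le(2g_i)^{2g_i}\le\nu^{2g_i}.\tag{3.3}$$
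Twice the principal polarization is represented by a line bundle over $k$. Applying (3.1) to it gives $\|\omega_{ij}\|^{-2}\le28\nu DH_k$. Together with (3.3), this yields
$$Y:=2\max_{i,j}\|\omega_{ij}\|^2\le2\nu^\nu(28\nu DH_k)^{\nu-1}.$$

Let $P=\prod_iA_i^{2g_i}$, which has dimension $\nu$, and consider its period $\omega=(\omega_{ij})$. Any proper abelian subvariety of $P_{\mathbb C}$ is killed by a nonzero homomorphism to some $A_i$. By our hypotheses, this homomorphism has the form $x\mapsto\sum_jb_jx_{ij}$ with integers $b_j$. It sends $\omega$ to $\sum_jb_j\omega_{ij}\ne0$. So $\omega$ is tangent to no proper abelian subvariety.

**The polarization.** Choose even integers $a_{ij}$ with $Y\le a_{ij}\|\omega_{ij}\|^2\le2Y$. Let $L$ be the product polarization on $P$ that is $a_{ij}$ times the principal one on the factor $(i,j)$. Then
$$\|\omega\|_L^2\le2\nu Y,\qquad D\|\omega\|_L^2\le(28\nu^2DH_k)^\nu.$$
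By (3.3),
$$\deg_LP=\nu!\prod_{i,j} a_{ij}^{g_i}\ge\nu!\,(Y/\nu)^\nu\ge(Y/e)^\nu.$$

**The isogeny.** The ring $E$ acts diagonally on $T(P)$, and $r\mapsto r\omega$ is injective with open image. Thus $R\omega$ is an open $\mathrm{Gal}_k$-stable subgroup of $T(P)$. Write its index as $x^\nu$, so that $x^\nu\ge[E:R]$.

This subgroup corresponds to a $k$-isogeny $P'\to P$ of degree $x^\nu$. Since $1\in R$, the vector $\omega$ is a period of $P'$. Pulling back $L$ preserves $\|\omega\|_L$ and multiplies the degree by $x^\nu$. Faltings's isogeny inequality gives
$$h(P')\le h(P)+\tfrac\nu2\log x\le\nu H_k+\tfrac\nu2\log x.$$

We may assume $x>28\nu^2DH_k$, since otherwise we are done. Then the maximum in (3.2), applied to $P'$, is at most $\nu(H_k+\log x)$. The factor $Y$ cancels, and we obtain
$$x\le aD(H_k+\log x),\qquad a=1061\,\nu^{2\nu+11}.$$
Since $\log x\le x/(2aD)+\log(aD)$, it follows that $x\le2a(2+\log a)DH_k$. Finally, $2+\log a\le5\nu^2$ for $\nu\ge2$. ∎

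*Proof of Theorem A.* By Lemma 2.1, we may assume $n=2$ and $g_1=g_2=g$. Then $\nu=4g^2$.

Take $s$ distinct primes in $\Sigma_{12}$, with product $M$. Let $k/K$ be the extension cut out by their characters $\chi_\ell$. Then $D\le2^sd$ and $H_k\le2^sH$. The subring
$$R=\{(r_1,r_2)\in E:\ r_2\phi_\ell\equiv\phi_\ell r_1 \pmod \ell\text{ for all }\ell\mid M\}$$
contains $\rho_A(\mathrm{Gal}_k)$ and has index $M^{4g^2}=M^\nu$. Proposition 3.1 gives $M\le4^s\kappa(4g^2)\,dH$, which is the first assertion.

Every factor $\ell/4$ exceeds $1$, so the second assertion follows from Lemma 2.1(a). ∎

## 4. Small Frobenius elements and Theorem B

**Lemma 4.1.** *Let $m$ be an even squarefree integer. Let $\Gamma$ be the Galois group of the maximal extension of $K$ unramified at the finite places not dividing $m$. Let $f:\Gamma\to\mathbb Q_2$ be a nonzero continuous class function whose translates span a space of dimension at most $r$, where $r\ge8$.*

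*For any prime number $q$, there is a prime $\mathfrak p\nmid mq$ of $K$ with $f(\mathrm{Frob}_{\mathfrak p})\ne0$ and*

*(a) under GRH, $\ \sqrt{N\mathfrak p}\le\frac54\,2^r(\log d_K+d\log m+\frac78rd)$;*

*(b) unconditionally, $\ \log N\mathfrak p\ll_r d\log(d_Kmq)$.*

*Proof.* Scale $f$ so that $\max|f|_2=1$. The $\mathbb Z_2$-valued functions in the span of its translates form a $\Gamma$-stable lattice of rank at most $r$. So the stabilizer $\Gamma'$ of $f \bmod 2$ is open, of index at most $M=2^r$. It is normal because $f$ is a class function.

Let $L$ be the fixed field of $\Gamma'$. Then $f\bmod2$ factors through $\mathrm{Gal}(L/K)$ and is nonzero on some conjugacy class $\mathcal C$. Serre's discriminant bound [Se, §1] gives
$$\log d_L\le M(\log d_K+d\log m+d\log M).\tag{4.1}$$

(a) Put $u=[L:K]/|\mathcal C|\le M$. Under GRH, Grenié and Molteni [GM] prove that there are at least $k+1$ unramified primes with Frobenius class $\mathcal C$ and
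$$\sqrt{N\mathfrak p}\le1.075\log d_L+\sqrt{2uk\log(uk)}+2u+15.$$
Take $k=d(1+\#\{p\mid m\})$. Then one of these primes does not divide $mq$.

We have $k\le d(\log m+1.31)$. Also $Mk\ge512$, so $\sqrt{2Mk\log(Mk)}\le0.157Mk$. With (4.1), this gives
$$\sqrt{N\mathfrak p}\le M\bigl(1.075\log d_K+1.232\,d\log m+(0.746\,r+2.27)\,d\bigr),$$
which implies (a).

(b) Choose $\alpha\in\mathcal O_K$ with valuation $1$ at every prime dividing $mq$. This condition depends only on $\alpha$ modulo $(mq)^2$. By Minkowski's second theorem, $\mathcal O_K$ contains $d$ independent elements whose conjugates all have absolute value at most $\sqrt{d_K}$. So we may arrange that
$$|N_{K/\mathbb Q}\alpha|\le\bigl(d\,m^2q^2\sqrt{d_K}\bigr)^d.$$

The Galois extension $L'=L(\sqrt\alpha)$ of $K$ ramifies at every prime dividing $mq$. Moreover $d_{L'}\le d_L^2|N_{L/\mathbb Q}(4\alpha)|$. Using (4.1) and Minkowski's bound $d\ll\log(2d_K)$, we get $\log d_{L'}\ll_r d\log(d_Kmq)$.

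By [LMO, Theorem 1.1], every conjugacy class of $\mathrm{Gal}(L'/K)$ is the Frobenius class of an unramified prime with $\log N\mathfrak p\ll\log d_{L'}$. Apply this to a class above $\mathcal C$. ∎

*Proof of Theorem B.* Again assume $n=2$ and $g_1=g_2=g$. Let $\ell\in\Sigma_{12}$, $\chi=\chi_\ell$ and $m=m_{12}$.

We claim that $\chi$ is unramified outside $m$. By its definition, it is unramified outside $m\ell$. Suppose $\ell\nmid m$, and consider an inertia group above $\ell$. By Raynaud [Ra, Corollaire 3.4.4], its characters on the semisimplifications of $A_1[\ell]\otimes\overline{\mathbb F}_\ell$ and $A_2[\ell]\otimes\overline{\mathbb F}_\ell$ have the form $\theta^a$. Here $\theta$ is a fundamental character of a suitable common level $t$, and $a$ has $t$ digits in base $\ell$, all in $\{0,1\}$.

Thus $0\le a\le(\ell^t-1)/4$. Twisting by a ramified quadratic character would shift $a$ by $(\ell^t-1)/2$ modulo $\ell^t-1$, out of this range. This proves the claim.

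Now take $f=\operatorname{tr}\rho_{A_2,2}-\chi\operatorname{tr}\rho_{A_1,2}$. It is nonzero by Faltings's semisimplicity and isogeny theorems [Fa]. Its translates lie in the span of $8g^2$ matrix coefficients. Apply Lemma 4.1(a) with $r=8g^2$ and $q=\ell$.

For the resulting prime, $a_{\mathfrak p}(A_2)-\chi(\mathrm{Frob}_{\mathfrak p})a_{\mathfrak p}(A_1)$ is a nonzero integer. It is divisible by $\ell$, by Lemma 2.1(b). Weil's bound gives
$$\ell\le4g\sqrt{N\mathfrak p}\le5g\,2^{8g^2}(\log d_K+d\log m+7g^2d).$$
Conclude by Lemma 2.1(a). ∎

*Proof of the Corollary.* It remains to bound $c(A_i)$. Under GRH, $c(A_i)\le964\log\operatorname{rad}(2N_{A_i})+5760$ by [MW2].

Unconditionally, suppose $\rho_{A_i,\ell}$ is not surjective and $\ell>37$. By theorems of Serre and Mazur (see [Se, §8.4]), the mod $\ell$ image normalizes a Cartan subgroup. Over a field of degree at most $2$, it therefore lies in a two-dimensional subalgebra of $M_2(\mathbb F_\ell)$. Proposition 3.1, with $\nu=2$, gives $\ell\le2\kappa(2)H$. Finally, $2\kappa(2)<44000\cdot2^{42}<2\cdot10^{17}$. ∎

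## 5. Proof of Theorem C

From now on, implied constants depend only on $\dim A$. For $x,y\ge1$, write $x\preceq y$ if $x\ll y^{O(1)}$.

Put $S_\ell=S(\mathbb Z_\ell)$, and let $S_\ell(t)$ be the kernel of reduction modulo $\ell^t$. The *level* of an open subgroup of $S_\ell$ is the least $\ell^t$ such that it contains $S_\ell(t)$.

### 5.1. Subgroups of $S$

Since $S$ is semisimple and simply connected, the following theorem applies to it.

**Theorem (Finis–Lapid [FL, §§1, 3]).** *There are an integer $J\geq1$ and a real $\varepsilon>0$, depending only on $S$, with the following property. For every prime $\ell$ and every open subgroup $W\subset S_\ell$ of level $\ell^t>1$, there is a proper connected algebraic subgroup $X\subset S_{\mathbb Q_\ell}$ such that*
$$[\,W:W\cap X(\mathbb Z_\ell)S_\ell(\lceil\varepsilon t\rceil)\,]\le J.$$
*Here $X(\mathbb Z_\ell)=X(\mathbb Q_\ell)\cap S_\ell$.*

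**Lemma 5.1.** *A proper connected algebraic subgroup $X\subset S_{\mathbb Q_\ell}$ satisfies at least one of the following:*

*(I) $X(\mathbb Q_\ell)$ spans a proper subalgebra of $\prod_i M_{2g_i}(\mathbb Q_\ell)$.*

*(II) For some $i$, the projection $X_i\subset\mathrm{Sp}_{2g_i}$ is semisimple of rank less than $g_i$.*

*Proof.* Suppose (I) fails, and extend scalars to $\overline{\mathbb Q}_\ell$. The standard representations $V_i$ are then irreducible, pairwise non-isomorphic $X$-modules.

Suppose that every $X_i$ equals $\mathrm{Sp}_{2g_i}$. Then $\operatorname{Lie}X$ is semisimple, and each projection is an isomorphism on one simple factor and kills the others. Since $X\ne S$, two projections use the same factor. All automorphisms of a symplectic Lie algebra are inner, so two of the $V_i$ are isomorphic. This is a contradiction.

So some $X_i$ is proper. It acts irreducibly, so it is reductive with centre in $\{\pm1\}$, hence semisimple.

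Suppose it contains a maximal torus of $\mathrm{Sp}_{2g_i}$. The roots of $\mathrm{Sp}_{2g_i}$ are exactly the differences of distinct weights of $V_i$. Write $\lambda\sim\lambda'$ if $\lambda-\lambda'$ is zero or a root of $X_i$. This is an equivalence relation, because in characteristic zero $[\mathfrak g_\alpha,\mathfrak g_\beta]=\mathfrak g_{\alpha+\beta}$ whenever $\alpha+\beta$ is a root.

The weight spaces in one class span an $X_i$-submodule, so there is only one class. Then $X_i$ has all the roots of $\mathrm{Sp}_{2g_i}$, contradicting properness. Thus (II) holds. ∎

### 5.2. A function detecting case (II)

Fix $i$. Over an algebraically closed field of characteristic zero, a connected semisimple group with a faithful representation of dimension $2g_i$ has only finitely many possible root data and weight systems. These possibilities do not depend on the field.

So there is $b=O(1)$ with the following property. In case (II), the weights $\pm\lambda_1,\dots,\pm\lambda_{g_i}$ of $X_i$ satisfy an integer relation $\sum a_j\lambda_j=0$ with $0<\|a\|_\infty\le b$.

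For $y\in\mathrm{GSp}_{2g_i}$, let $z_1^{\pm1},\dots,z_{g_i}^{\pm1}$ be the eigenvalues of the symplectic matrix $\operatorname{mult}(y)^{-1}y^2$. Put $w=(4J)!$ and define
$$F_0(y)=\prod_{\substack{a\in\mathbb Z^{g_i}\\0<\|a\|_\infty\le b}}\bigl(z_1^{a_1}\cdots z_{g_i}^{a_{g_i}}-1\bigr),\qquad F(y)=F_0(y^w).$$
Both expressions are invariant under permutations and inversions of the $z_j$. Hence both are integer polynomials in the coefficients of the characteristic polynomial of $\operatorname{mult}(y)^{-1}y^2$. They are invariant under scalars and conjugation, and neither vanishes identically on $\mathrm{Sp}_{2g_i}$. In case (II), $F_0$ vanishes on $X_i$.

Define the a priori supernatural number $\delta_i$ by
$$v_\ell(\delta_i)=\min_{\sigma\in\mathrm{Gal}_K}v_\ell\bigl(F(\rho_{A_i,\ell}(\sigma))\bigr).$$

**Lemma 5.2.** *The number $\delta_i$ is finite, and $\delta_i\preceq I(A_i)$. With $m=\operatorname{rad}(2N_{A_i})$, we also have*
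$$\delta_i\preceq d\log(d_Km)\ \text{ under GRH},\qquad \log\delta_i\ll d^2\log(d_Km)\ \text{ unconditionally}.$$

*Proof.* Fix root homomorphisms $u_1,\dots,u_s:\mathbb G_a\to\mathrm{Sp}_{2g_i}$ over $\mathbb Z$ whose product map is dominant. Then
$$\Phi(t_1,\dots,t_s)=F(u_1(t_1)\cdots u_s(t_s))$$
is a fixed nonzero integer polynomial. For each $j$, the adelic image of $A_i$ contains $u_j(a_j)$ for some $1\le a_j\le I(A_i)$. There are integers $0\le t_j\le\deg\Phi$ with $\Phi(a_1t_1,\dots,a_st_s)\ne0$. This integer is divisible by $\delta_i$, which proves the first assertion.

In particular, $f=F\circ\rho_{A_i,2}$ is a nonzero class function. Its translates span a space of bounded dimension, because $F$ is a fixed regular function on $\mathrm{GSp}_{2g_i}$. Apply Lemma 4.1 with $q=2$ to get a prime $\mathfrak p$, of residue characteristic $p$. Apply it again with $q=p$ to get a prime $\mathfrak p'$.

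For $\ell\ne p$, the value $F(\rho_{A_i,\ell}(\mathrm{Frob}_{\mathfrak p}))$ is a nonzero rational number independent of $\ell$. Its denominator divides a bounded power of $N\mathfrak p$. Its absolute value is $O(1)$, since $|z_j|=1$ by Weil's theorem. Its numerator is divisible by the prime-to-$p$ part of $\delta_i$.

The same holds for $\mathfrak p'$, whose residue characteristic is different. Hence $\delta_i\preceq N\mathfrak p\,N\mathfrak p'$, and Lemma 4.1 gives both remaining bounds. ∎

### 5.3. The index in terms of the $\delta_i$

**Proposition 5.3.** *Unconditionally, $I(A)\preceq dH\delta_1\cdots\delta_n$.*

*Proof.* Let $G$ and $G_\ell$ be the adelic and $\ell$-adic images. Put $U_\ell=(\mathbb Z_\ell^\times G_\ell)\cap S_\ell$, where $\mathbb Z_\ell^\times$ denotes the scalar matrices. Write $Z=dH\delta_1\cdots\delta_n$.

**Step 1: the levels of the $U_\ell$.** Take any finite set of primes $\ell$ and, for each, a proper open subgroup $W_\ell\subset S_\ell$ containing $U_\ell$. Let $\ell^{t_\ell}$ be its level. We show that $\prod\ell^{t_\ell}\preceq Z$.

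Put $k_\ell=\lceil\varepsilon t_\ell\rceil\geq1$, and let $X^{(\ell)}$ be given by the Finis–Lapid theorem. Define
$$\Gamma_\ell=\rho_{A,\ell}^{-1}\bigl(\mathbb Z_\ell^\times X^{(\ell)}(\mathbb Z_\ell)S_\ell(k_\ell)\bigr).$$
The elements of $G_\ell$ with square multiplier form a subgroup of index at most $4$, and it lies in $\mathbb Z_\ell^\times U_\ell$. Hence $[\mathrm{Gal}_K:\Gamma_\ell]\le4J$. In particular, $\sigma^w\in\Gamma_\ell$ for every $\sigma\in\mathrm{Gal}_K$.

Suppose $X^{(\ell)}$ satisfies (II) for the factor $i$. Then for every $\sigma$,
$$F(\rho_{A_i,\ell}(\sigma))=F_0(\rho_{A_i,\ell}(\sigma^w))\equiv0\pmod{\ell^{k_\ell}}.$$
So the product of $\ell^{k_\ell}$ over such primes divides $\delta_1\cdots\delta_n$.

The remaining primes satisfy (I). Let $s$ be their number and $M_1$ the product of their $\ell^{k_\ell}$. For each of them, let $\mathcal B_\ell$ be the span of $X^{(\ell)}(\mathbb Q_\ell)$ and let $E_\ell$ be the $\ell$-component of $E$. The subring
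$$(\mathcal B_\ell\cap E_\ell)+\ell^{k_\ell}E_\ell$$
contains $\rho_{A,\ell}(\Gamma_\ell)$ and has index at least $\ell^{k_\ell}$ in $E_\ell$.

The fixed field of the intersection of these $\Gamma_\ell$ has degree at most $(4J)^s$ over $K$. Proposition 3.1 over this field gives
$$M_1\le\beta^s(\kappa(\nu)dH)^\nu,\qquad\beta=(4J)^{2\nu}.$$
All but at most $\beta^2$ of these primes exceed $\beta^2$. So $\beta^s\le\beta^{\beta^2}M_1^{1/2}$, and therefore $M_1\preceq dH$. Since $t_\ell\le k_\ell/\varepsilon$, we obtain $\prod\ell^{t_\ell}\preceq Z$.

Each $U_\ell$ is closed, so it is the intersection of the open subgroups containing it. The uniform bound just proved therefore shows that every $U_\ell$ is open, that almost all equal $S_\ell$, and that the product $M$ of their levels satisfies $M\preceq Z$.

**Step 2: removing scalars.** For $t\ge2$, the closed commutator subgroup of $S_\ell(t)$ contains $S_\ell(6t)$. Indeed, for each root $\alpha$,
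$$[\alpha^\vee(1+\ell^t),u_\alpha(x)]=u_\alpha\bigl((2\ell^t+\ell^{2t})x\bigr),$$
so it contains $u_\alpha(\ell^{3t}\mathbb Z_\ell)$. The $\mathrm{SL}_2$ identity
$$u_\alpha(x)u_{-\alpha}(y)=u_{-\alpha}\Bigl(\frac y{1+xy}\Bigr)\,\alpha^\vee(1+xy)\,u_\alpha\Bigl(\frac x{1+xy}\Bigr)$$
then shows that it contains $\alpha^\vee(1+\ell^{6t}\mathbb Z_\ell)$. The coroots generate the cocharacter lattice, so the triangular decomposition of $S_\ell(6t)$ gives the claim.

Put $\Pi=G\cap S(\widehat{\mathbb Z})$ and $Q=(30M)^{12}$. The projection $\Pi_\ell$ contains the closed commutator subgroup of $G_\ell$, hence that of $U_\ell$. Also, $S_\ell$ is topologically perfect for $\ell\ge5$. Therefore
$$\Pi_\ell\supset S_\ell(v_\ell(Q))\quad\text{for every prime }\ell.\tag{5.1}$$

**Step 3: combining the primes.** Put $Q_1=Q\,|S(\mathbb Z/Q)|$. We claim that $\Pi$ contains the direct factor $S_\ell$ for every $\ell\nmid Q_1$.

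Suppose not. By (5.1) and Goursat's lemma, $S_\ell$ and the projection of $\Pi$ away from $\ell$ have a common finite simple quotient $\Omega$. Necessarily $\Omega\cong\mathrm{PSp}_{2g_i}(\mathbb F_\ell)$ for some $i$.

The map $\Pi\to\Omega$ factors through the projection to finitely many primes $p\neq\ell$. If each of the corresponding kernels $\ker(\Pi\to\Pi_p)$ mapped onto $\Omega$, so would their iterated commutator. But that commutator lies in their intersection, which maps trivially. So $\Omega$ is a quotient of a single $\Pi_p$ with $p\ne\ell$.

If $p\mid Q$, this is impossible, because the order of $S_p$ is prime to $\ell$. If $p\nmid Q$, then $\Pi_p=S_p$. Its simple quotients are the groups $\mathrm{PSp}_{2g_j}(\mathbb F_p)$, and none is isomorphic to $\Omega$. This proves the claim.

It remains to bound the index of the projection $\Pi'$ of $\Pi$ in $\prod_{\ell\mid Q_1}S_\ell$. Let $a=|S(\mathbb Z/Q_1)|$, and let $N\subset\Pi'$ be the kernel of reduction modulo $Q_1$. As a closed subgroup of a product of pro-$\ell$ groups for distinct $\ell$, it is the product of its projections $N_\ell$. By (5.1),
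$$N_\ell\subset S_\ell(v_\ell(Q_1))\subset\Pi_\ell.$$
The index $[\Pi_\ell:N_\ell]$ divides $[\Pi':N]$, which divides $a$. So $[S_\ell(v_\ell(Q_1)):N_\ell]$ is a power of $\ell$ dividing $a$, and the product of these indices divides $a$. Hence
$$[S(\widehat{\mathbb Z}):\Pi]\le a^2\preceq M\preceq Z.$$

Finally, the multiplier of $\rho_A$ is the cyclotomic character, whose image has index at most $d$ in $\widehat{\mathbb Z}^\times$. So $I(A)\le d\,[S(\widehat{\mathbb Z}):\Pi]\preceq Z$. ∎

Proposition 5.3 and Lemma 5.2 prove part (1) of Theorem C and the first bound in part (3).

### 5.4. Removing the conductor and the discriminant

The height does not control $d_K$ or $N_{A_i}$, so we pass to another model.

**Lemma 5.4.** *For each $i$, there are an extension $K_1/K$ of bounded degree, a subfield $K'\subset K_1$, and a principally polarized abelian variety $A'/K'$ such that $A'_{K_1}\cong(A_i)_{K_1}$ and*
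$$\log\bigl(2d_{K'}\operatorname{rad}N_{A'}\bigr)\ll d^2H.$$

*Proof.* Let $\mathcal M$ be the fine moduli scheme over $\mathbb Z[1/3]$ of principally polarized abelian varieties of dimension $g_i$ with full level $3$ structure. Fix a projective embedding of its minimal compactification by a power of the Hodge bundle [FC, V.2].

Over $K_1=K(A_i[3])$, the variety $A_i$ defines a point $x\in\mathcal M(K_1)$. Let $K'=\mathbb Q(x)$, of degree $d'\ll d$, and let $A'$ be the fibre of the universal family at $x$.

By Faltings's height comparison ([Fa, Lemma 3], [FC, V.4]), the absolute logarithmic Weil height $h_W(x)$ differs from a fixed multiple of $h(A_i)$ by $O(\log(2+h_W(x)))$. Hence $h_W(x)\ll H$. Silverman's inequality [Si, Theorem 2] gives
$$\log d_{K'}\le d'\log d'+2d'(d'-1)h_W(x)\ll d^2H.$$

The boundary of the compactification is cut out by finitely many fixed forms with integer coefficients. One of them, $\varphi$, does not vanish at $x$. If $A'$ has bad reduction at $\mathfrak p\nmid3$, then $x$ reduces into the boundary, so $|\varphi(x)|_{\mathfrak p}<\|x\|_{\mathfrak p}^{\deg\varphi}$. The product formula gives
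$$\sum_{\mathfrak p\nmid 3\text{ bad}}\log N\mathfrak p\le d'\bigl(\deg\varphi\cdot h_W(x)+O(1)\bigr)\ll dH.\qquad∎$$

The variety $A'/K'$ has open adelic image and the same stable height as $A_i$. Moreover,
$$I(A_i/K)\le I(A_i/K_1)\le[K_1:K']\,I(A'/K')\ll d\,I(A'/K').$$
Apply Proposition 5.3 and Lemma 5.2 to $A'/K'$, and insert the bound of Lemma 5.4. This gives $I(A_i)\preceq dH$ under GRH, and $\log I(A_i)\ll d^4H$ unconditionally. Substituting into part (1) proves part (2) and the second bound in part (3). This completes the proof of Theorem C. ∎
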